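\documentclass{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ee}{\mathfrak{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Asymptotics of elementary-abelian-by-abelian extensions]{On the asymptotics of elementary-abelian-by-abelian extensions of global function fields}
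\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be odd and let $G$ be an extension of an abelian group of order prime to $p$ by an elementary-abelian $p$-group. We count Galois extensions with group $G$ of a global function field of characteristic $p$ by discriminant, with a power-saving error term. The base field is arbitrary, except for a family of groups of $p$-rank at most two, for which it has to be $\F_q(t)$ with $q$ large. The exponent can be governed by non-abelian inertia groups, and it exceeds Malle's already for the Frobenius groups $C_p\rtimes C_m$ of odd order.
\end{abstract}

\maketitle

\section{Introduction and notations}

Malle's conjecture \cite{Mal} predicts how many extensions of a global field have a given Galois group $G$ and bounded discriminant. For function fields whose characteristic $p$ does not divide $|G|$, much is known. Wright \cite{Wr} settled the abelian groups, and Landesman and Levy \cite{LL} and Santens \cite{San} treated arbitrary groups over $\F_q(t)$ for large $q$.

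If $p$ divides $|G|$, the predicted exponent is wrong in general, as Lagemann \cite{La} discovered. Potthast \cite{Pot} found the true asymptotics for all elementary-abelian $p$-groups. Gundlach and Seguin \cite{GS} count certain $p$-extensions of nilpotency class two by their last ramification jump, and Darda and Yasuda \cite{DY} propose a general conjecture.

A typical inertia group, however, is a $p$-group on which a tame group acts non-trivially. For such groups, the literature known to us deals with local fields: see Kl\"uners and M\"uller \cite{KM}, Tavernier and Yasuda \cite{TY}, and Seguin \cite{Seg}, who also announces a sequel on $C_p\rtimes C_{p-1}$ over rational function fields. The global problem has an additional difficulty. The obstruction to the local-global principle is the $p$-torsion of the class group of the tame subextension, and this subextension varies.

This article solves the global problem for the groups $C_p^r\rtimes A$, where $A$ is any abelian group of order prime to $p$ with any action, under one restriction stated below. We do not treat $p=2$ or other Sylow $p$-subgroups.

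\subsection{Notations}
Let $p$ be odd and let $F$ be a global function field of genus $g_F$ with constant field $\F_q$ of characteristic $p$. Let $\Gamma$ be its absolute Galois group. For each place $v$, we fix an embedding of separable closures, and write $\Gamma_v$ for the decomposition group and $q_v=q^{\deg v}$. Throughout,
\[
G=V\rtimes A,\qquad V\cong\F_p^r,\quad r\geq 1,\quad p\nmid|A|.
\]
Let $e$ be the exponent of $A$ and $\zeta\in\overline{\F}_q$ a primitive $e$-th root of unity. We write $Z(F,G;X)$ for the number of Galois extensions of $F$ with group isomorphic to $G$ whose discriminant has norm exactly $X$, and put
\[
\Phi(F,G;s)=\sum_{m\geq0}Z(F,G;q^m)q^{-ms}.
\]

\begin{definition}
A \emph{type} is a tuple $\tau=(c;V_1\supseteq V_2\supseteq\cdots)$, where $c\in A$ and the $V_i$ are $c$-stable subspaces of $V$, almost all zero. We put
\begin{align*}
n(\tau)&=\sum_{p\nmid i}\dim\ker\bigl(c-\zeta^i\mid V_i\otimes\overline{\F}_q\bigr),\\
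d(\tau)&=1-\frac1{\ord(c)|V_1|}+\frac1e\sum_{i\geq1}\Bigl(1-\frac1{|V_i|}\Bigr).
\end{align*}
The type is \emph{wild} if $V_1\neq0$, \emph{tame} if $V_1=0$ and $c\ne1$, and \emph{trivial} otherwise. Let $\kappa$ be the supremum of the \emph{ratio} $(n(\tau)+1)/d(\tau)$ over the non-trivial types. The types attaining it are called \emph{minimal}.
\end{definition}

The minimal types form a finite non-empty set by Proposition \ref{Minimal}. The shape of the ratio is the one suggested by \cite{DY}. For abelian $A$, we call $G$ \emph{exceptional} if there is a tame minimal type whose element $c$ acts non-trivially on $V$. This can only happen if $r\leq2$ and $|A|$ is even. The dihedral group of order $2p$ is an example.

\subsection{Main results of this article}

\begin{theorem}\label{Main}
Let $A$ be abelian. If $G$ is exceptional, assume that $F=\F_q(t)$ and that $q$ is sufficiently large in terms of $G$. Let $a=\kappa/|G|$ and let $b$ be the number of orbits of minimal types under $c\mapsto c^q$. Then there are an integer $L\geq1$, a number $\delta>0$ and real polynomials $P_{m\bmod L}$ of degree at most $b-1$ such that
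\[
Z(F,G;X)=P_{m\bmod L}(\log X)\,X^a+O(X^{a-\delta})\qquad\text{for }X=q^m.
\]
At least one of these polynomials has degree $b-1$ and a positive leading coefficient.
\end{theorem}

Thus $F$ and $q$ are arbitrary whenever $r\geq3$ or $|G|$ is odd. For $A=1$, this is the main theorem of \cite{Pot} in odd characteristic, without its explicit error exponent.

\begin{corollary}\label{Frobenius}
Let $G=C_p\rtimes C_m$ be a Frobenius group with $m>1$ odd. Then Theorem \ref{Main} holds for every $F$ with $a=2/(pm+p-2)$ and $b=1$.
\end{corollary}

Here $a>3/(2|G|)$, whereas Malle's exponent for a group of odd order is at most $3/(2|G|)$. For $C_7\rtimes C_3$ we obtain $1/13$ instead of $1/14$. So Malle's exponent fails for groups all of whose Sylow subgroups are cyclic.

For non-abelian $A$, we reduce the problem to a weighted count of tame extensions, which we do not evaluate. The weights $W_v$ are defined in \eqref{Wv}.

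\begin{theorem}\label{LocalGlobal}
Let $A$ be any group of order prime to $p$, let $r\geq3$, and let $q$ be sufficiently large in terms of $G$. Then, for some $\delta>0$, the difference
\[
\Phi(F,G;s)-\frac{|V|}{|\Aut G|}\sum_{\rho\colon\Gamma\twoheadrightarrow A}\ \prod_vW_v(\rho_v,|G|s)
\]
has a holomorphic continuation to $\re s>\kappa/|G|-\delta$.
\end{theorem}

\subsection{Overview of this article}
Section \ref{SecLocal} relates types to local extensions. In Section \ref{SecTypes}, we show that a wild minimal type ramifies in every eigendirection of $c$. Section \ref{SecSelmer} expresses the failure of the local-global principle by logarithmic differentials. Such a differential has to vanish at every place of wild minimal type, which makes it harmless. In Sections \ref{SecDecomp} and \ref{SecCont}, we use this to continue the Dirichlet series of the non-exceptional groups.

For exceptional groups, the class group contributes to the main term. We then need a twisted first moment of Cohen--Lenstra type at the prime $p$ (compare \cite{CEZ}), which we prove in Section \ref{SecExc}. Section \ref{SecAsym} determines the order of the pole.

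We write $q^{o(D)}$ for a quantity that is $O_\epsilon(q^{\epsilon D})$ for every $\epsilon>0$. A set of places of total degree $O(D)$ has $o(D)$ elements.

\section{Local extensions and their discriminants}\label{SecLocal}

Let $\rho_v\colon\Gamma_v\to A$ be a homomorphism and $\pi$ a uniformiser at $v$. Let $c_v\in A$ be the image of an inertia element that multiplies $\pi^{1/e}$ by $\zeta$. Let $X(\rho_v)$ be the quotient of $H^1(\Gamma_v,V)$ by the unramified classes. By inflation and restriction, it is the group of equivariant homomorphisms from the wild inertia group to $V$.

To $x\in X(\rho_v)$ we attach the type with $c=c_v$ and $V_i=x(\Gamma_v^{i/e})$, in the upper numbering. We write $d(\rho_v,x)$ for its value of $d$ and put
\begin{equation}\label{Wv}
W_v(\rho_v,z)=\sum_{x\in X(\rho_v)}q_v^{-zd(\rho_v,x)}.
\end{equation}

\begin{lemma}\label{Local}
\begin{enumerate}
\item[a)] A $G$-extension with local data $(\rho_v,x)$ has discriminant exponent $|G|\,d(\rho_v,x)$ at $v$.
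\item[b)] Let $\tau=(c_v;(V_i))$, where the $V_i$ are $\Gamma_v$-stable. Then the group $X_\tau$ of all $x$ with $x(\Gamma_v^{i/e})\subseteq V_i$ for every $i$ has $q_v^{n(\tau)}$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For $\varphi\colon\Gamma\twoheadrightarrow G$, the exponent is $|G|\int_{-1}^\infty(1-|\varphi(\Gamma_v^u)|^{-1})\,du$ by \cite[Chapter IV]{Ser}. The jumps lie in $\frac1e\Z$ by the Hasse--Arf theorem over the tame subextension.

b) By Artin--Schreier theory, $H^1(\Gamma_v,V)=E_v/\wp(E_v)$, where $E_v=(V\otimes F_v^{\mathrm{tame}})^{\Gamma_v}$ and $\wp(y)=y^p-y$. The elements of $E_v$ are series whose coefficient at $\pi^{-i/e}$ lies in an $\F_{q_v}$-form of the $\zeta^i$-eigenspace of $c_v$. Polar terms with $p\mid i$ can be removed uniquely modulo $\wp$, and the pole order of what remains is the last jump. We apply this to the summands of a $\Gamma_v$-stable splitting of the filtration.
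\end{proof}

\section{The minimal types}\label{SecTypes}

Let $\tau$ be wild and $o=\ord(c)$. We write $V_1$ as a direct sum of $c$-irreducible subspaces $U$ in such a way that each $V_i$ is a sum of some of them. The \emph{jump} of a summand $U$ is $u=\frac1e\max\{i:U\subseteq V_i\}$. Let $f=\dim U$ and
\[
\Theta=\{j\in\tfrac1e\Z:\ \zeta^{ej}\text{ is an eigenvalue of $c$ on }U\}.
\]
This set consists of $f$ classes modulo $1$, which multiplication by $p$ permutes cyclically. Hence $U$ contributes $n_U=|\Theta\cap(u/p,u]|$ to $n(\tau)$.

Let $\Sigma(y)$ be the sum of the $f$ elements of $\Theta\cap(y,y+1]$. Then $n_U=\Sigma(u)-\Sigma(u/p)$. Multiplying the elements of $\Theta\cap(u/p,u/p+1]$ by $p$ gives representatives greater than $u$ of all classes. Thus $M_U:=p\Sigma(u/p)-\Sigma(u)\geq0$. Since $\Sigma(u)\leq f(1+u)$, we obtain
\begin{equation}\label{Defect}
\Delta_U:=(1-\tfrac1p)f(1+u)-n_U\geq M_U/p\geq0.
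\end{equation}
The type with $c=1$, $V_1=V$ and all jumps equal to $p-1$ has ratio
\[
\kappa_0=\frac{r(1-1/p)+1/p}{1-p^{-r}}.
\]
So $\kappa\geq\kappa_0\geq p/(p-1)$. We have $3/2<\kappa_0<r$ for $r\geq2$, and $\kappa_0>2$ for $r\geq3$.

The function $g(w)=\kappa_0(1-p^{-w})-(1-\frac1p)w$ is concave, with $g(0)=0$ and $g(r)=1/p$. Let $w(y)$ be the total dimension of the summands with jump at least $y$. The definitions give
\begin{equation}\label{Excess}
\kappa_0d(\tau)-n(\tau)=\sum_U\Delta_U+\int_{-1}^\infty g(w(y))\,dy+\kappa_0(1-\tfrac1o)p^{-w(0)}.
\end{equation}
We have $g(1)=(\kappa_0-1)(1-\frac1p)$ and $g(r-1)=1-\kappa_0(p-1)p^{-r}$. The bounds on $\kappa_0$ and concavity therefore show, for $1\leq w\leq r-1$, that
\begin{equation}\label{gbound}
g(w)>\tfrac12\quad\text{if }r=2,\qquad g(w)\geq1-\tfrac1p\quad\text{if }r\geq3.
\end{equation}

\begin{proposition}\label{Minimal}
\begin{enumerate}
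\item[a)] The set of minimal types is finite and non-empty. There is $\delta_0>0$ such that all other non-trivial types satisfy $n+1\leq\kappa d-\delta_0(1+d)$.
\item[b)] A wild minimal type has $V_1=V$, and each of its summands satisfies
\begin{equation}\label{Star}
\Theta\cap(0,1]\subseteq(0,u].
\end{equation}
Its subspaces $V_i$ are stable under every $\gamma\in A$ that conjugates $c$ to some $c^{p^j}$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Since $g(w)\geq1/(pr)$ for $1\leq w\leq r$, equation \eqref{Excess} gives $\kappa_0d-n\geq d/(pr)$ for wild types. Only finitely many types have bounded $d$.

b) For a wild minimal type, \eqref{Excess} is at most $1$. We have $n\geq1$, since $d>1-1/p$. Every jump lies in its set $\Theta$, since otherwise we could lower it and decrease $d$ without changing $n$. In particular, all jumps are at least $1/o$.

Suppose that $w=\dim V_1<r$. Then \eqref{Excess} is at least $(1+\frac1o)g(w)+\kappa_0(1-\frac1o)p^{-w}$, an affine function of $\frac1o\in[0,1]$. Its values at the endpoints are $\kappa_0-(1-\frac1p)w>1$ and $2g(w)>1$. This contradiction shows $V_1=V$. The integral in \eqref{Excess} now exceeds $1/p$, so
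\begin{equation}\label{Budget}
\sum_U\Delta_U<1-\tfrac1p.
\end{equation}

Condition \eqref{Star} is clear for $u\geq1$. Let $U$ have jump $u<1$. If $y\in\Theta\cap(0,u/p]$, then $p(y+1)$ exceeds the representative $py+1\in(u,u+1]$ by $p-1$. This gives $M_U\geq p-1$, against \eqref{Defect} and \eqref{Budget}. So there is no such $y$. With $j=|\Theta\cap(u,1]|$ and $x=1-(p-1)u$, it follows that
\[
n_U=f-j,\qquad\Delta_U=j-fx/p.
\]
If $j=0$, then \eqref{Star} holds, and $\Delta_U\geq0$ gives $u\geq1/(p-1)$.

Suppose $j\geq1$. Then $fx>p(j-1)+1$ by \eqref{Budget}. Let $\theta_1,\dots,\theta_k$ be a longest run in $\Theta\cap(0,u]$ with $\theta_{i+1}\equiv p\theta_i$, so that $f\leq(k+1)j$. As $p\theta_i>u$, we have $\theta_{i+1}\leq p\theta_i-1$. Hence $1>1-(p-1)\theta_k\geq p^{k-1}x$, and so
\[
p(j-1)+1<(k+1)j\,p^{1-k}.
\]
This forces $k=j=1$. Thus $f=2$, $n_U=1$, $\frac12<x<1$ and $\Delta_U=1-2x/p$. By \eqref{Budget}, there is at most one such summand, and all others have jump at least $1/(p-1)$.

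If $r\geq3$, then $w(y)=r-2$ on an interval of length $x/(p-1)$. By \eqref{gbound}, the expression \eqref{Excess} exceeds $1-2x/p+1/p+x/p>1$, a contradiction.

If $r=2$, then $c$ acts as an element of $\F_{p^2}^\times$ of order at least $1/u>p+1$. So $c^{p+1}$ acts as a non-trivial scalar. Some power of it gives a type with $n=2$ and common jump at most $\frac12$, hence with $d<\frac32$ and ratio greater than $2$. But $\tau$ has $n=1$ and $d>1$, so it is not minimal. This proves \eqref{Star}.

Finally, $(c;(\gamma V_i))$ has the same $n$ and $d$ as $\tau$. Consider the two wild types given by $V_i\cap\gamma V_i$ and by $V_i+\gamma V_i$. Their values of $n$ add up to $2n(\tau)$. Since $1-p^{-w}$ is strictly concave, their values of $d$ add up to less than $2d(\tau)$ unless $\gamma V_i=V_i$ for all $i$. In the former case one of them would have ratio greater than $\kappa$.
\end{proof}

For abelian $A$, let $B$ be the subgroup generated by the elements $c$ of the tame minimal types. If there is such a type, then $B=A[\ell]$ and $\kappa=\ell/(\ell-1)$, where $\ell$ is the least prime dividing $|A|$.

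\begin{proposition}\label{Exceptional}
If $G$ is exceptional, then $\ell=\kappa=2$ and $r\leq2$, the space $V^-=[B,V]$ is a line, and no wild type is minimal.
\end{proposition}

\begin{proof}
From $\kappa_0\leq\kappa\leq2$ we get $r\leq2$. If $\ell\geq3$, then $\kappa\leq\frac32$ and $r=1$. A suitable element of $B$ then gives a type with jump $1/\ell$, $n=1$ and $d<\frac43$, which is impossible. So $\ell=2$. If $[B,V]$ were a plane, some element of $B$ would act as $-1$ on it, giving a type with $n=2$ and $d<\frac32$. So $[B,V]$ is a line, and $A$ acts diagonally over $\F_p$.

Suppose that a wild type is minimal, so that $n+1=2d$. For $r=1$, we have $n\leq d$ by \eqref{Defect} and $d>1$ because $u\geq1/o$, a contradiction. For $r=2$, the jumps $u_1\geq u_2$ lie in $\frac1{p-1}\Z$, and
\[
y:=1+u_1-d=\frac{u_1-u_2}p+\frac{u_2+1/o}{p^2}>0.
\]
As $d\in\frac12\Z$, we have $y\geq1/(p-1)$. Now \eqref{Defect} gives the contradiction
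\[
2d-n\geq u_1-u_2+\frac{2+u_1+u_2}p-2y>(p+1)y-2y\geq1.\qedhere
\]
\end{proof}

\section{The Selmer group}\label{SecSelmer}

Let $\rho\colon\Gamma\to A$. Let $K/F$ be the extension cut out by the action on $V$, and $\mathcal G=\Gal(K/F)$. The map $[\mathfrak d]\mapsto dy/y$, where $(y)=p\mathfrak d$, identifies $\Pic_K[p]$ with the group of holomorphic differentials fixed by the Cartier operator $\mathcal C$. We put
\[
\Sel(\rho)=\Hom_{\mathcal G}(V,\Pic_K[p]).
\]
If $x\in X(\rho_v)$ is represented by $\xi\in E_v$ and $\omega\in\Sel(\rho)$, then $\omega(\xi)$ is a differential of $F_v$. Let $\langle x,\omega\rangle\in\F_p$ be the trace of its residue. We fix a non-trivial character $\psi$ of $\F_p$.

\begin{proposition}\label{Lifts}
The number of lifts $\Gamma\to G$ of $\rho$ with given local classes $(x_v)\in\bigoplus_vX(\rho_v)$ is
\[
|V|\sum_{\omega\in\Sel(\rho)}\psi\Bigl(\sum_v\langle x_v,\omega\rangle\Bigr).
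\]
\end{proposition}

\begin{proof}
Lifts are cocycles, and there are $|V|/|V^{\mathcal G}|$ coboundaries. Let $C_K$ be the idele class group and $U_K$ the group of unit ideles. Then $H^1(\Gamma,V)=\Hom_{\mathcal G}(C_K,V)$ and $\bigoplus_vX(\rho_v)=\Hom_{\mathcal G}(U_K,V)$. We have an exact sequence of semisimple $\mathcal G$-modules
\[
\Pic_K[p]\to U_K/p\to C_K/p\to\Pic_K/p\to0.
\]
So $(x_v)$ extends to $C_K$ if and only if it kills $\Pic_K[p]$. By the Schmid--Witt residue formula \cite[Chapter XIV, \S5]{Ser}, this means $\sum_v\langle x_v,\omega\rangle=0$ for all $\omega$. The number of extensions is then $|V^{\mathcal G}|\,|\Sel(\rho)|$, because $\Pic_K/p\cong\F_p\oplus\Pic_K[p]$ as $\mathcal G$-modules.
\end{proof}

The next lemma is a twisted form of a degree argument of Lagemann \cite[Lemma 4.4]{La}, which is also used in \cite{Pot}.

\begin{lemma}\label{Degree}
Let $S,S'$ be disjoint finite sets of places, outside of which $c_v$ acts trivially on $V$. For $v\in S'$, let $\tau_v$ be a wild minimal type with element $c_v$. If some non-zero $\omega\in\Sel(\rho)$ is orthogonal to all $X_{\tau_v}$, then $\deg S'\leq e(2g_F+\deg S)$.
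\end{lemma}

\begin{proof}
Each $\eta\in\omega(V)$ has an expansion $\sum_{j>0}\eta_j\pi^j\,d\pi/\pi$ at $v$, with $j\in\frac1e\Z$. So its order is greater than $-1$, and it is non-negative outside $S\cup S'$. At $v\in S'$, the expansions of the elements of $\omega(U)$, for a summand $U$, involve only $j\in\Theta$. Orthogonality kills the terms with $j\leq u$. By Proposition \ref{Minimal} b), every $\eta\in\omega(V)$ therefore has order at least $1/e$.

The product of the $k$ non-zero elements of $\omega(V)$ is a non-zero $k$-fold differential of $F$. Its divisor has degree $k(2g_F-2)\geq k(\deg S'/e-\deg S)$.
\end{proof}

\begin{lemma}\label{Size}
If $K/F$ is unramified outside a set of degree $O(D)$, then $|\Sel(\rho)|=q^{o(D)}$.
\end{lemma}

\begin{proof}
Let $Y$ be the curve of $K$, so that $\dim_{\F_q}H^1(Y,\OO)=O(D)$. By the Artin--Schreier sequence, the Frobenius-fixed subgroup $W\subseteq H^1(Y,\OO)$ has $|\Pic_K[p]|$ elements. Fix a non-constant $t\in F$, with polar divisor $E$ on $Y$, and an integer $k$. Consider
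\[
W^k\to H^1(Y,\OO(kE)),\qquad(\alpha_j)\mapsto\sum_{0\leq j<k}t^j\alpha_j.
\]
An element of the kernel satisfies $\sum_jt^{jp^i}\alpha_j=0$ in $H^1(Y,\OO(kp^iE))$ for all $i$. The Vandermonde determinant $\det(t^{jp^i})_{0\leq i,j<k}$ is non-zero. By Cramer's rule, it maps each $\alpha_j$ to zero in $H^1(Y,\OO(k'E))$, where $k'$ depends only on $k$. This multiplication map has a kernel of dimension at most $k'\deg E$. Hence $|W|^k\leq q^{O(D)+O_k(1)}$, and $k$ is arbitrary.
\end{proof}

\section{Decomposition of the Dirichlet series}\label{SecDecomp}

We use the variable $z=|G|s$. For $H\leq G$, let $\Phi_H(z)$ be the sum of $\prod_vq_v^{-zd(\rho_v,x_v)}$ over all homomorphisms $\Gamma\to H$. By M\"obius inversion, $\Phi(F,G;s)$ is a linear combination of the $\Phi_H(z)$.

By the Schur--Zassenhaus theorem, we may take $H=V'\rtimes A'$ with $V'\leq V$ and $A'\leq A$. While discussing $\Phi_H$, we write $V,A,B$ for $V',A',B\cap A'$. However, $e$, $\kappa$ and minimality always refer to $G$. Note that $H$ has wild minimal types only if $V'$ is the full space.

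Fix a finite set $S_0$ of places that generates $\Pic_F$. For $v\notin S_0$, we write
\[
q_v^{-zd(\rho_v,x)}=\sum_\tau q_v^{-zd(\tau)}\mathbf 1_{X_\tau}(x)+R_v(\rho_v,x),
\]
where $\tau$ runs over the trivial and minimal types with element $c_v$. The groups $X_\tau$ are defined by Proposition \ref{Minimal} b). For $v\in S_0$, let $R_v$ be the whole left-hand side.

\begin{lemma}\label{Remainder}
There is $\delta_1>0$, depending only on $G$, such that for $\re z\geq\kappa-\delta_1$
\[
\sum_{\rho_v,x}|R_v(\rho_v,x)|\,q_v^{\delta_1(1+d(\rho_v,x))}\ll q_v^{-1-\delta_1}.
\]
\end{lemma}

\begin{proof}
The weights $q_v^{-zd(\rho_v,x)}$ of the classes whose type is neither trivial nor minimal satisfy this bound by Lemma \ref{Local} and Proposition \ref{Minimal} a). It remains to consider $x\in X_\tau$, with $\tau$ minimal, whose own type $\tau'$ is not $\tau$. Then $d(\tau')<d(\tau)$ and hence $n(\tau')<n(\tau)$. So there are $O(q_v^{n(\tau)-1})$ such $x$, and they contribute $q_v^{-2+O(\delta_1)}$.
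\end{proof}

A \emph{datum} $\ee$ consists of a finite set $S\supseteq S_0$ and pairs $(\rho_v,x_v)$ for $v\in S$. Its \emph{size} is $D=\sum_{v\in S}(1+d(\rho_v,x_v))\deg v$, and we put $R_\ee=\prod_{v\in S}R_v(\rho_v,x_v)$. We expand the product of the local weights and apply Proposition \ref{Lifts}. For large $\re z$, this gives
\begin{gather}
\Phi_H=|V|\sum_\ee R_\ee\Psi_\ee,\label{Decomp}\\
\Psi_\ee(z)=\sum_{\rho,(\tau_v)}\ \prod_{v\notin S}q_v^{n(\tau_v)-zd(\tau_v)}\sum_{\substack{\omega\in\Sel(\rho)\\ \omega\perp X_{\tau_v}\text{ for all }v\notin S}}\psi\Bigl(\sum_{v\in S}\langle x_v,\omega\rangle\Bigr).\notag
\end{gather}
Here $\rho$ has the given restrictions at $S$. For $v\notin S$, the type $\tau_v$ is trivial or minimal with element $c_v$, and almost all $\tau_v$ are trivial.

Let $L$ be a sufficiently divisible positive integer and $Q(z)=1-q^{L(\kappa-z)/|G|}$. By Lemma \ref{Remainder}, the sum $\sum_\ee|R_\ee|q^{\delta_1D}$ is bounded. In order to continue $Q^b\Phi_H$ beyond $\re z=\kappa$, it therefore suffices to prove:
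\begin{equation}\label{Goal}
Q^b\Psi_\ee\text{ is holomorphic and }O(q^{\delta_1D/2})\text{ on }\re z>\kappa-\delta_2,
\end{equation}
with $\delta_2>0$ and the implied constant independent of $\ee$.

\section{Meromorphic continuation for non-exceptional groups}\label{SecCont}

Let $A$ be abelian. Let $T$ be a union of $b'$ orbits of minimal types, let $S\supseteq S_0$ be finite, and let $\rho_v$ be given for $v\in S$. We define
\[
E(z)=\sum_{\rho,(\tau_v)}\prod_{v\notin S}q_v^{n(\tau_v)-zd(\tau_v)},
\]
where the sum is as above, but all non-trivial $\tau_v$ lie in $T$. We follow Wright \cite{Wr}.

\begin{lemma}\label{Euler}
\begin{enumerate}
\item[a)] $Q^{b'}E$ is holomorphic and of size $q^{o(\deg S)}$ on a fixed half-plane $\re z>\kappa-\delta_2$.
\item[b)] If the $\rho_v$ are the restrictions of a homomorphism unramified outside $S$, then $E(z)\gg(z-\kappa)^{-b'}$ for real $z\downarrow\kappa$. This remains true if the weight of each non-trivial $\tau_v$ is multiplied by a positive factor $1-C/q_v$.
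\end{enumerate}
\end{lemma}

\begin{proof}
The idele class group is $(\prod_{v\in S}F_v^\times\times\prod_{v\notin S}\OO_v^\times)/\OO_S^\times$. Homomorphisms $\OO_v^\times\to A$ correspond to elements $c$ with $c^{q_v}=c$. By orthogonality, $E$ is the average over $\varepsilon\in\OO_S^\times\otimes\Hom(A,\mathbb C^\times)$ of $\prod_{v\in S}\langle\rho_v,\varepsilon\rangle\cdot E_\varepsilon$, where
\begin{equation}\label{EulerProduct}
E_\varepsilon(z)=\prod_{v\notin S}\Bigl(1+\sum_{\tau\in T,\ c^{q_v}=c}\langle c,\varepsilon\rangle_v\,q_v^{-1-d(\tau)(z-\kappa)}\Bigr).
\end{equation}
An orbit of length $l$ occurs at $v$ exactly if $v$ splits completely in $F\F_{q^l}$. Its $l$ power residue symbols are then the values, at the places above $v$, of a single Kummer character $\chi$ of $F\F_{q^l}$. This character has order dividing $e$ and is unramified outside $S$.

Thus $E_\varepsilon$ is the product of the $b'$ functions $L(\chi,1+d(\tau)(z-\kappa))$ and a holomorphic function bounded by $C^{|S|}$. If $\chi$ comes from the constant field, the poles of its $L$-function are cancelled by $Q$. Otherwise, it is a polynomial of degree $O(\deg S)$. By the Riemann hypothesis for curves, its logarithm is $O(\sqrt{\deg S})$ when the argument has real part at least $3/4$. This proves a).

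In b), the factors $\prod_{v\in S}\langle\rho_v,\varepsilon\rangle$ are $1$ by reciprocity. The function $E_\varepsilon$ has a pole of order $b'$ at $\kappa$ only if all its characters $\chi$ are trivial, and then it equals $E_1$. The function $E_1$ does have such a pole, with positive leading coefficient. The factors $1-C/q_v$ only change the holomorphic factor.
\end{proof}

\begin{proposition}\label{NonExc}
If $B$ acts trivially on $V$, then \eqref{Goal} holds. For the terms with $\omega\neq0$, it holds with $b$ replaced by the number of orbits of tame minimal types.
\end{proposition}

\begin{proof}
The terms with $\omega=0$ are covered by Lemma \ref{Euler}. In the other terms, let $S'$ be the set of $v\notin S$ with $\tau_v$ wild. Lemma \ref{Degree} gives $\deg S'=O(D)$.

Fix $S'$, and fix $\tau_v$ and $\rho_v$ for $v\in S'$. Then $\rho$ modulo $B$ is unramified outside $S\cup S'$, and so it is determined. Hence the sum over $\omega$ is a constant, of size $q^{o(D)}$ by Lemma \ref{Size}. The remaining sum is the one of Lemma \ref{Euler} for $S\cup S'$ and the tame minimal types.

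The weights of the choices made add up to at most
\[
\sum_{\deg S'=O(D)}C^{|S'|}q^{(-1+O(\delta_2))\deg S'}=q^{O(\delta_2D)+o(D)}.
\]
We choose $\delta_2$ small in terms of $\delta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LocalGlobal}]
The decomposition \eqref{Decomp} does not require $A$ to be abelian. As $\kappa>2$, no tame type is minimal. Consider the terms with $\omega\neq0$, together with all terms of the subgroups $H$ that do not contain $V$. By Lemma \ref{Degree}, they only involve $\rho$ that are unramified outside a set of degree at most $(e+1)(D+2g_F)$. For each such set there are $O(C^D)$ pairs $(\rho,\omega)$, with $C$ depending only on $G$. Indeed, the tame fundamental group has $O(D+g_F)$ generators, and the $p$-rank of $\Pic_K$ is at most the genus. For large $q$, these terms are therefore holomorphic beyond $\re z=\kappa$.

The terms with $\omega=0$ for $H=V\rtimes A'$ add up to $|V|\sum_{\rho\colon\Gamma\to A'}\prod_vW_v(\rho_v,z)$. M\"obius inversion over $A'$ restricts this sum to surjective $\rho$. The non-surjective lifts of such a $\rho$ have an image that does not contain $V$, so they have already been accounted for.
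\end{proof}

\section{Meromorphic continuation for exceptional groups}\label{SecExc}

Now let $F=\F_q(t)$, $S_0=\{\infty\}$ and $k=(p-1)/2$. We expand in $1/t$, write $\res$ for the coefficient of $t^{-1}$, and write $\mathcal P_j$ for the polynomials of degree less than $j$.

\subsection{A twisted Artin--Schreier equation}
For a polynomial $w$ of degree $W>0$, define $N$ by $(p-1)N<W\leq(p-1)(N+1)$. For $\lambda\in\F_q((1/t))$, let $\NN(w,\lambda)$ be the number of $\alpha\in\F_qt^{-1}+\dots+\F_qt^{-N}$ with
\begin{equation}\label{AS}
w\alpha^p-\alpha-\lambda\in\F_q[t]+O(t^{-N-1}).
\end{equation}
The operator is a form of the twisted Artin--Schreier map of \cite{Seg}. A $p$-linear endomorphism of an $N$-dimensional space has at most $p^N$ fixed points, so $\NN(w,\lambda)\leq p^N$. Put
\[
\Ann_j(\alpha)=\{\sigma\in\mathcal P_{j+1}:\ \res(\alpha\sigma u)=0\text{ for all }u\in\mathcal P_{N-j}\}.
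\]
The \emph{rank} $\varrho$ of $\alpha$ is the least $j$ with $\Ann_j(\alpha)\neq0$. Two linear conditions on $\Ann_{j+1}$ cut out $\Ann_j$, so $\dim\Ann_j\leq2(j-\varrho+1)$ for $j\geq\varrho$. At most $q^{2\varrho+1}$ elements $\alpha$ have rank $\varrho$. Let $\NN^*(w,\lambda)$ count the solutions of rank greater than $N/(2p)$.

Let $f_1^0,\dots,f_\mu^0$ be monic of degrees $n_i$, with $n=\sum n_i$. Let $M\neq0$ be a polynomial and $D_1\geq\deg M$ an integer. We call
\[
\BB=\prod_i(f_i^0+M\mathcal P_{n_i'}),\qquad n_i'=\max(0,n_i-D_1),
\]
a \emph{box}. For $(f_i)\in\BB$ we write $f=f_1\cdots f_\mu$.

\begin{proposition}\label{Moment}
There are $\epsilon>0$ and $q_0$, depending only on $p$ and $\mu$, with the following property. If $q\geq q_0$, $h\neq0$ is a polynomial and $\deg h,D_1\leq\epsilon n$, then, uniformly in $h$, $\lambda$ and $\BB$,
\[
\sum_{(f_i)\in\BB}\NN^*(hf^k,\lambda)=|\BB|\bigl(1+O(q^{-\epsilon n})\bigr).
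\]
\end{proposition}

\begin{proof}
We fix $\alpha$ and count the tuples $(f_i)$. Combining a small singular locus with an exponential bound for Betti numbers is an idea we take from Sawin \cite{Saw}. We may assume that $n$ is large. Put $W=\deg h+kn$ and $n'=\sum n_i'$. Then $N=n/2+O(\epsilon n)$ and $n'=n+O(\epsilon n)$.

We homogenise by $f_i=z_if_i^0+Mu_i$. Then $\BB$ is the complement of the ample divisor $z_1\cdots z_\mu=0$ in $\mathcal Z=\prod\PP^{n_i'}$. With $w=hf^k$, equation \eqref{AS} becomes
\[
\res\bigl((w\alpha^p-(z_1\cdots z_\mu)^k(\alpha+\lambda))t^j\bigr)=0\qquad(0\leq j<N).
\]
These are $N$ sections of the ample bundle $\OO(k,\dots,k)$. Let $Y_\alpha$ be their zero scheme. Let $\Sigma_\alpha\subseteq Y_\alpha$ be the closed set where the Jacobian with respect to the $u_i$ has rank less than $N$. In the first two steps we work over $\overline\F_q$.

\underline{Step 1.} Let $\Xi_\alpha\subseteq\mathcal Z$ be the set of points for which there are $j$ and $0\neq\sigma\in\Ann_j(\alpha)$ with
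\[
\sigma^p\mid w,\qquad j=\deg\sigma+\lceil(W-\deg w)/p\rceil.
\]
For fixed $j$ and $\sigma$, these conditions prescribe a divisor of $f$ and bound $\deg f$. They confine $f$ to a subset of $\PP^n$ of codimension at least $(pj-\deg h-p)/k$. Multiplication $\mathcal Z\to\PP^n$ is finite, $\dim\Ann_j\leq2(j-\varrho+1)$ and $p/k>2$. Hence
\[
\dim\Xi_\alpha\leq n-\tfrac pk\varrho+O(\epsilon n).
\]

\underline{Step 2.} We claim that the same bound holds for $\Sigma_\alpha$. By ampleness, it suffices to bound its part $\Sigma'$ in $z_1\cdots z_\mu=0$. At a point of $\Sigma'$ we have $w\alpha^p=P+\theta$, with a polynomial $P$ and $\theta=O(t^{-N-1})$. Moreover, the degeneracy of the Jacobian gives $0\neq g\in\mathcal P_N$ such that, for every $i$, the fractional part $\theta_i$ of $\alpha^p(w/f_i)gM$ is $O(t^{-n_i'-1})$. Put $D_2=\deg h+\deg M$ and consider two further conditions:
\begin{enumerate}
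\item[(i)] $\theta=O(t^{-N-1-D_2})$;
\item[(ii)] the polynomial part of each $f_i\theta_i$, which has degree less than $D_1$, vanishes.
\end{enumerate}
Condition (i) is given by $D_2$ sections of an ample bundle on $\mathcal Z$. Condition (ii) is given by $\mu D_1$ sections of the ample bundle $\OO(k,\dots,k,1)$ on $\mathcal Z\times\PP(\mathcal P_N)$.

Suppose that $\dim\Sigma'>\dim\Xi_\alpha+D_2+\mu D_1$, where the empty set has dimension $-1$. We cut $\Sigma'$ with $\dim\Xi_\alpha+1$ general hyperplanes so as to avoid $\Xi_\alpha$, and then impose (i). Next we impose (ii) on the projective variety of pairs $((f_i),g)$ above the result. This produces a point outside $\Xi_\alpha$ that satisfies (i) and (ii).

At this point, the polynomial part of $w\alpha^pgM$ equals $PgM$ by (i), and it is divisible by every $f_i$ by (ii). Let $R$ be the radical of $w$. Since $(w\alpha^p)'=w'\alpha^p$, the polynomial
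\[
\eta=R\,(P'-Pw'/w)=-R\,(\theta'-\theta w'/w)
\]
has degree at most $\deg R-N-2-D_2$. It vanishes at the common roots of $R$ and $P$. So $R$ divides $\eta gMh$, which has smaller degree. Therefore $\eta=0$.

It follows that $P/w=\beta^p$ for a rational function $\beta$, whose denominator $\sigma$ satisfies $\sigma^p\mid w$. From $(\alpha-\beta)^p=\theta/w$ we get $\deg(\alpha-\beta)<-N+(W-\deg w)/p$. Thus $\sigma\in\Ann_j(\alpha)$ with $j$ as in Step 1, and the point lies in $\Xi_\alpha$. This contradiction proves the claim.

Put $\gamma=1/(5p^2)$, and note that $p/k=2+2/(p-1)$. For small $\epsilon$, we have shown that
\begin{equation}\label{Sing}
\dim\Sigma_\alpha\leq n'-2\varrho-2\gamma n\qquad\text{whenever }\varrho>N/(2p).
\end{equation}

\underline{Step 3.} Let $N/p<2\varrho<N-\gamma n$. We have $\dim Y_\alpha\leq\max(n'-N,\dim\Sigma_\alpha)$. By B\'ezout's inequality, $Y_\alpha$ has at most $(\mu k)^nq^{\dim Y_\alpha}$ points in $\BB$. By \eqref{Sing}, all these $\alpha$ together contribute $O(C^nq^{n'-\gamma n})$, where $C$ depends only on $p$ and $\mu$.

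\underline{Step 4.} There are $q^N(1+O(nq^{-\gamma n}))$ elements $\alpha$ with $2\varrho\geq N-\gamma n$. They satisfy $\nu:=\dim\Sigma_\alpha\leq n'-N-\gamma n$. Let $\mathcal Z_I$ be the product of projective spaces given by $z_i=0$ for $i\in I$, and assume that it is non-empty. Then $Y=Y_\alpha\cap\mathcal Z_I$ is a complete intersection of ample divisors, of dimension $d_I=n'-|I|-N$, and it is smooth outside $\Sigma_\alpha$.

We use the argument of Katz's appendix to \cite{Hoo}, in \'etale cohomology. Poincar\'e duality holds on $Y$ in degrees $i>d_I+\nu+1$. With the weak Lefschetz theorem, it gives $H^i(Y)\cong H^{i+2N}(\mathcal Z_I)(N)$ in these degrees. In the other degrees, Deligne's theorem bounds the Frobenius eigenvalues by $q^{i/2}$.

By \cite[Theorem 12]{Kat}, a subscheme of $\mathbb A^x$ given by $y$ equations of degree at most $d$ has total compactly supported Betti number at most $3(d+2)^{x+y}$. Applying this to the cells of $\mathcal Z_I$, we obtain
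\[
|Y(\F_q)|=q^{-N}|\mathcal Z_I(\F_q)|+O(C^nq^{n'-N-\gamma n/2}).
\]
Inclusion-exclusion over $I$ and summation over $\alpha$ give $|\BB|(1+O(C^nq^{-\gamma n/2}))$. This proves the proposition for large $q$.
\end{proof}

\subsection{The Dirichlet series}

\begin{proposition}\label{Exc}
If $G$ is exceptional and $q$ is sufficiently large, then \eqref{Goal} holds.
\end{proposition}

\begin{proof}
By Propositions \ref{Exceptional} and \ref{NonExc}, we may assume that $V=V^-\oplus V^+$, where $V^-=[B,V]$ is a line and $B$ fixes $V^+$. The minimal types are the involutions, with $n=0$ and $d=\frac12$.

The sum over $\omega$ in $\Psi_\ee$ is a product of two sums, one for each of $V^\pm$. The one for $V^+$ is independent of $\rho$ and has size $q^{o(D)}$, as in Proposition \ref{NonExc}. We compute the other.

\underline{Step 1.} Let $c_1,\dots,c_\mu$ be the elements of $B$ that act non-trivially. Let $f_i$ be the product of the monic primes $v\notin S$ with $c_v=c_i$. Let $f=\prod f_i$ and $n=\deg f$.

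By Kummer theory, $V^-\otimes y$ is $\Gamma$-invariant for some $y$ with $y^{p-1}=w=hf^k$. Here $h$ is a polynomial supported on $S$, with multiplicities less than $p-1$, which depends only on $\ee$. The Selmer group of $V^-$ consists of the forms $g\,dt/y$ with $g\in\mathcal P_N$ and $\mathcal C(wg\,dt)=g\,dt$.

We represent $x_v^-$ by $\beta_vy$, with $\beta_v\in F_v$ and with minimal pole order, taking $\beta_v=0$ if $x_v^-=0$. Let $\beta_{\mathrm{fin}}$ be the sum of the principal parts of the $\beta_v$ at the finite places, and put $\lambda=\beta_{\mathrm{fin}}-\beta_\infty$. The denominator of $\beta_{\mathrm{fin}}$ has degree $O(D)$, and $\beta_\infty=O(t^{-N+O(D)})$.

The pairing with $g\,dt/y$ is $\Tr\res(\lambda g)$. We detect the Cartier equation by additive characters, using that $\mathcal C$ is adjoint to $\alpha\mapsto\alpha^p$. This shows that the sum for $V^-$ equals $\NN(w,\lambda)$.

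The \emph{class} of $(f_i)$ consists of the degrees of the $f_i$, their $O(D)$ leading coefficients and their residues modulo a polynomial of degree $O(D)$ supported on $S$. With suitable constants, the class determines whether $w$ is compatible with the $\rho_v$ for $v\in S$. Up to signs, it also determines the principal parts of the $\beta_v$, and $\beta_\infty$ modulo $O(t^{-N-1})$. The signs come from the local square roots of $f$. As $R_v$ is invariant under $x_v^-\mapsto-x_v^-$, we may replace $\Psi_\ee$ in \eqref{Decomp} by its average over these sign changes. We can therefore treat $\lambda$ as a function of the class.

\underline{Step 2.} Let $\iota=1$ if all $x_v^-$ vanish and $\iota=0$ otherwise. We claim that $\NN=\NN^*+\iota$ once $n/D$ is large.

Let $\alpha$ be a solution of rank $\varrho\leq N/(2p)$, and let $0\neq\sigma\in\Ann_\varrho(\alpha)$. Then $\alpha=\beta+\alpha_1$, where $\beta$ is a proper fraction with denominator $\sigma$, and $\alpha_1=O(t^{-N-1+i})$ with $i=\varrho-\deg\sigma$. The left-hand side of \eqref{AS} is
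\[
(w\beta^p-\beta-\beta_{\mathrm{fin}})+(w\alpha_1^p-\alpha_1+\beta_\infty).
\]
The second bracket is $O(t^{-N+pi+O(D)})$, and hence so is the fractional part of the first. But the first has a denominator of degree at most $p\deg\sigma+O(D)$. Since $p\varrho\leq N/2$, it is a polynomial, and the second bracket is $O(t^{-N-1})$.

After multiplication by $y$, this says that every $\beta_vy$ is integral modulo $\wp(F_vy)$. So $\iota=1$ and $\lambda=0$. In that case $\beta$ has no poles, as the multiplicities in $w$ are less than $p-1$, and thus $\beta=0$. Finally, $\alpha\neq0$ would give $\deg(w\alpha^p)>\deg\alpha\geq-N$. So $\alpha=0$ is the only solution of small rank, which proves the claim.

\underline{Step 3.} Write $\NN=(1+\iota)+\mathrm{err}$. The constant part is covered by Lemma \ref{Euler}.

For the other part, we use the average over $\varepsilon$ from that lemma. We first sum over the places whose involution acts trivially. This gives an Euler product \eqref{EulerProduct} with the factors at $f$ removed. It equals $E_\varepsilon(z)\sum_{d\mid f}\gamma_\varepsilon(d,z)$, where $d$ is monic and squarefree, and $|\gamma_\varepsilon(d,z)|\leq q^{-\deg d/2}$ for large $q$. The symbols $\langle c_i,\varepsilon\rangle$ give Jacobi symbols of the $f_i$, which depend only on the class. So it remains to bound
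\begin{equation}\label{Error}
\sum_{(f_i):\ f\text{ squarefree}}\chi((f_i))\,\mathrm{err}((f_i))\,q^{-zn/2}\sum_{d\mid f}\gamma_\varepsilon(d,z),
\end{equation}
where $\chi$ is a function of the class with $|\chi|\leq1$.

Let $\epsilon'$ be a small multiple of the constant $\epsilon$ in Proposition \ref{Moment}. Since $\NN\leq p^N$, the terms with $n<D/\epsilon'$ contribute $O(C^Dq^{O(\delta_2D)})$. This is $O(q^{\delta_1D/4})$ for large $q$ and small $\delta_2$.

For $n\geq D/\epsilon'$, we have $\mathrm{err}=\NN^*-1$. We detect squarefreeness by M\"obius inversion over $d'^2\mid f$. We estimate the coefficient of $q^{-zn/2}$.

Each $f$ comes from at most $\mu^n$ tuples and has at most $2^n$ divisors. Hence the terms in which $d$ or $d'$ has degree greater than $\epsilon'n$ contribute $O(C^nq^{n-\epsilon'n/2})$. There are $O(q^{2\epsilon'n})$ other pairs $(d,d')$. For each of them, the tuples with $d\mid f$ and $d'^2\mid f$ form a disjoint union of boxes with $D_1\leq\epsilon n$ on which the class is constant. By Proposition \ref{Moment}, each pair contributes $O(n^\mu q^{n-\epsilon n})$.

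So the coefficient is $O(q^{n-\epsilon'n/4})$ for large $q$. This part of \eqref{Error} is therefore holomorphic and bounded on $\re z>2-\delta_2$.
\end{proof}

\section{Asymptotics}\label{SecAsym}

\begin{proof}[Proof of Theorem \ref{Main}]
By Propositions \ref{NonExc} and \ref{Exc}, the function $(1-q^{L(a-s)})^b\Phi(F,G;s)$ is holomorphic beyond $\re s=a$. Cauchy's formula for this power series in $q^{-s}$ gives the asserted expansion. As the coefficients are non-negative, it remains to prove that $\Phi\gg(z-\kappa)^{-b}$ for real $z\downarrow\kappa$.

Fix a surjection $\rho_0\colon\Gamma\to A$. Fix a finite set $S\supseteq S_0$ that contains the places of small degree, the places ramified in $\rho_0$, and places whose Frobenius elements generate $A$. Every $\rho$ that agrees with $\rho_0$ at $S$ is surjective.

\underline{Case 1: Some wild type is minimal.} Then $G$ is not exceptional. By Proposition \ref{NonExc}, the terms with $\omega\neq0$ and the subgroups not containing $V$ give poles of order less than $b$. So
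\[
|\Aut G|\,\Phi=|V|\sum_{\rho\colon\Gamma\twoheadrightarrow A}\prod_vW_v(\rho_v,z)+O((z-\kappa)^{1-b}).
\]
By the proof of Lemma \ref{Remainder}, at least $(1-C/q_v)q_v^{n(\tau)}$ classes have a given minimal type $\tau$ with element $c_v$. Now Lemma \ref{Euler} b) gives the lower bound.

\underline{Case 2: All minimal types are tame.} Fix $v_0\in S$, and apply Proposition \ref{Lifts} to an irreducible $A$-submodule $U$ of $V$. It shows that the group of classes in $H^1(\Gamma,U)$ that are unramified outside $v_0$, and have jump at most $u$ at $v_0$, becomes arbitrarily large with $u$, uniformly in $\rho$.

For fixed large $u$, we choose for each isomorphism class of $U$ as many classes as its multiplicity in $V$, linearly independent over $\operatorname{End}_A(U)$. Since $H^1(A,U)=0$, they define a surjective lift of any surjective $\rho$. This lift is tame outside $v_0$ and has bounded discriminant at $v_0$. Hence $\Phi\gg E(z)$, and Lemma \ref{Euler} b) applies again.
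\end{proof}

\begin{proof}[Proof of Corollary \ref{Frobenius}]
Tame types have ratio at most $\frac32$. A wild type with $n\geq1$ and $\ord(c)=o$ has jump at least $\frac1o+n-1$. So
\[
d\geq1+\frac{p-2}{po}+(n-1)\Bigl(1-\frac1p\Bigr).
\]
The number $2pm/(pm+p-2)$ exceeds $\frac32\geq\frac p{p-1}$. It is therefore the largest ratio, and it is attained only for $n=1$, $o=m$ and jump $1/m$. There is exactly one such type.
\end{proof}

\end{document}
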